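\documentclass[11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\overline{H}{}^{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Control of a Time-Continuous Cahn--Hilliard--Navier--Stokes System with Non-Matched Fluid Densities:\\ Differentiability for the Double-Obstacle Potential}
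\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper treats the distributed optimal control of the planar Cahn--Hilliard--Navier--Stokes system with variable densities and the double-obstacle potential in continuous time. The state system contains a parabolic variational inequality of fourth order, for which no comparison principle is available. The control-to-state operator is shown to be directionally differentiable, with a remainder that is uniform in the direction, at every control whose state satisfies a strict complementarity condition. This condition holds, for instance, if the supremum norm of the chemical potential is smaller than the coefficient of the concave part of the potential. No regularity of the free boundary is assumed, and topological changes are admitted. The derivative is the unique solution of a linearized variational inequality, which leads to B-stationarity. If in addition the pure phases are thick outside a finite set of times, then the operator is Fr\'echet differentiable and local minimizers satisfy a Karush--Kuhn--Tucker system.
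\end{abstract}

\section{Introduction}

We consider the problem of steering two immiscible, incompressible fluids of different densities by a body force. The fluids are represented by an order parameter $\varphi$, which equals $\pm1$ in the pure phases and passes from one value to the other in a thin interfacial layer. A main reason for using such a phase field is that the model remains meaningful when droplets merge or split. One would like to have a control theory with the same property.

For unit mobility and a force $u$, the model of Abels, Garcke and Gr\"un \cite{AGG12} reads
\begin{subequations}\label{CHNS}
\begin{align}
\partial_t\varphi+v\cdot\nabla\varphi&=\Delta\mu,\label{CH1}\\
\mu=-\Delta\varphi-\kappa\varphi+\lambda,\qquad \lambda&\in\partial I_{[-1,1]}(\varphi),\label{CH2}\\
\rho(\varphi)\partial_tv+(b\cdot\nabla)v-\dv(2\eta(\varphi)\epsilon(v))+\nabla p&=\mu\nabla\varphi+u,\qquad \dv v=0,\label{NS}\\
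v_{|\partial\Omega}=0,\qquad\partial_n\varphi_{|\partial\Omega}=\partial_n\mu_{|\partial\Omega}&=0,\label{BC}\\
(v,\varphi)_{|t=0}&=(v_a,\varphi_a)\label{IC}
\end{align}
\end{subequations}
in $Q:=\Omega\times(0,T)$. Here $v$ is the velocity, $\epsilon(v)$ its symmetric gradient, $p$ the pressure, $\mu$ the chemical potential and $\eta$ the viscosity. If $\rho_1,\rho_2$ are the densities of the fluids, then the density of the mixture and the total mass flux are
\[
\rho(\varphi)=\bar\rho+\rho'\varphi,\qquad b=\rho(\varphi)v-\rho'\nabla\mu,\qquad\text{where }\ \bar\rho=\tfrac{\rho_1+\rho_2}2,\quad\rho'=\tfrac{\rho_2-\rho_1}2 .
\]
Relation \eqref{CH2} comes from the double-obstacle potential $I_{[-1,1]}(\varphi)-\frac\kappa2\varphi^2$, with $I_{[-1,1]}$ the indicator function; cf.\ \cite{BE}. This potential confines $\varphi$ to its physical range and allows for truly pure phases. In return, \eqref{CH1}--\eqref{CH2} is a variational inequality. We wish to
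\[
\text{minimize }\cJ(\varphi,v,u)\quad\text{subject to }u\in U_{ad}\text{ and \eqref{CHNS}},
\]
which is a mathematical program with equilibrium constraints (MPEC) in function space.

The literature on this problem has concentrated on time-discrete models. Hinterm\"uller, Keil and Wegner \cite{HKW} derived a system of C-stationarity type by regularization. They named a direct derivation by generalized differentiation, as well as the time-continuous problem, as topics for further research. The first of these was taken up in \cite{HK}, where the directional derivative of the time-discrete solution map is computed and strong stationarity conditions are presented. For smooth potentials we refer to \cite{GHK}. In continuous time, optimality systems for Cahn--Hilliard equations with obstacles and without flow were obtained by limit processes; see, e.g., \cite{HW,CFGS}. These do not determine the first-order behavior of the state.

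Time-discrete problems consist of finitely many elliptic variational inequalities, to which the sensitivity theory of Mignot and Haraux \cite{Mi,Ha} applies. Its parabolic counterpart, asked for in \cite{MP}, is much less complete. Constraints on the boundary were treated in \cite{JKRS} by means of fractional time regularity. For the second-order parabolic obstacle problem, Christof \cite{Ch} showed that the solution map is in general not Lipschitz continuous into $H^{1/2}(0,T;L^2)$, and he proved directional differentiability from pointwise convexity instead. The bilateral case was settled recently in \cite{BlCh} with the help of $L^1$-estimates for the multipliers. Both proofs use the order structure of the heat equation, which \eqref{CH1}--\eqref{CH2} lacks. That evolution variational inequalities can fail to be directionally differentiable, even in finite dimensions, is shown in \cite{BrCh}.

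In this paper we differentiate the control-to-state operator $S$ of \eqref{CHNS} in continuous time and in two space dimensions. We call a control \emph{nondegenerate} if $\mu$ is bounded and $\mu+\kappa\varphi$ has the strict sign of $\varphi$ near the pure phases. A sufficient condition is $\|\mu\|_{L^\infty(Q)}<\kappa$. At every such control we prove
\[
S(u+k)=S(u)+S'(u;k)+o(\|k\|_{L^2(Q)}),
\]
and we characterize $S'(u;k)$ by a uniquely solvable variational inequality (Theorem \ref{T:diff}). Nothing is assumed about the shape of the pure phases or about the perturbed states. If the pure phases are thick except at finitely many times, then $S$ is Fr\'echet differentiable (Theorem \ref{T:Frechet}). Nondegenerate local minimizers are therefore B-stationary, and in the second case they satisfy a Karush--Kuhn--Tucker (KKT) system under arbitrary closed convex control constraints. To the best of our knowledge, these are the first differentiability results for the time-continuous, non-viscous Cahn--Hilliard variational inequality, with or without flow. We do not know how to verify nondegeneracy for an arbitrary control, and we make no claim about degenerate ones.

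The proof rests on a geometric observation. Near each point of the interfacial layer, and on each scale $\ell$, the layer contains a disc of radius $\ell$ which persists for a time $\ell^4$. On these discs the difference quotients solve a linear equation. Through a Littlewood--Paley decomposition in time, this yields a uniform bound in $H^{1/4}(L^2)\cap L^2(H^1)$ and a dual bound for the multipliers. Truncation is a bounded operation in this space, so that an argument in the spirit of \cite{Mi,JKRS} can be carried out without a comparison principle.

The paper is organized as follows. Section 2 fixes the setting. Section 3 deals with existence and Lipschitz stability of states. The geometry of the interfacial layer is studied in section 4 and used in section 5 to estimate the difference quotients. Section 6 contains the differentiability theorems, and section 7 the stationarity conditions.

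\section{The CHNS-system and the optimal control problem}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $L^p(B)$ for $L^p(0,T;B)$. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the usual spaces of solenoidal fields, and $\PP$ is the Helmholtz projection. Let $\Hb$ be the space of $H^1(\Omega)$-functions with mean zero, $H$ its dual, and $N:H\to\Hb$ the inverse of the Neumann operator $-\Delta$. We equip $H$ with $(y,z)_*:=(\nabla Ny,\nabla Nz)$. By interpolation, every $z\in\Hb$ satisfies
\begin{equation}\label{interp}
\|z\|^2\le\|z\|_*\|\nabla z\|,\qquad \|z\|_{L^3}^3\lesssim\|z\|_*\|\nabla z\|^2,\qquad \|\nabla Nz\|_{L^\infty}^2\lesssim\|z\|_*\|\nabla z\|.
\end{equation}
Here $A\lesssim B$ means $A\le CB$ with a generic constant $C$. We further set $U:=L^2(Q;\R^2)$,
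\[
X:=H^1(0,T;L^2_\sigma)\cap L^2(H^2\cap H^1_{0,\sigma}),\qquad X_T:=\{q\in X:q(T)=0\},
\]
and $\|z\|_{Y(I)}:=\|z\|_{L^\infty(I;H)}+\|\nabla z\|_{L^2(I;L^2)}$ for intervals $I$. The space $X$ embeds continuously into $L^\infty(H^1)\cap L^4(W^{1,4})$ and compactly into $L^4(H^1)\cap L^2(W^{1,4})$.

\begin{assumption}\label{A}
\begin{enumerate}
\item The constants $\kappa,\rho_1,\rho_2$ and the function $\eta\in C^1([-1,1])$ are positive.
\item It holds that $v_a\in H^1_{0,\sigma}$, $\varphi_a\in H^2(\Omega)$, $\partial_n\varphi_a=0$ and $|\varphi_a|\le1$. The mean of $\varphi_a$ lies in $(-1,1)$. There is $\lambda_a$ with $\lambda_a\in\partial I_{[-1,1]}(\varphi_a)$ a.e.\ and $\mu_a:=-\Delta\varphi_a-\kappa\varphi_a+\lambda_a\in H^1(\Omega)$.
\item The set $U_{ad}\subset U$ is non-empty, closed and convex, and $\cJ:L^2(Q)\times U\times U\to\R$ is Fr\'echet differentiable.
\end{enumerate}
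\end{assumption}

\begin{definition}[Strong solution]
A tuple $(\varphi,\mu,\lambda,v)$ is a strong solution for $u\in U$ if $v\in X$,
\begin{equation}\label{reg}
\varphi\in L^\infty(W^{2,4})\cap H^1(0,T;H^1),\qquad \mu\in L^\infty(H^1)\cap L^2(H^3),\qquad\lambda\in L^\infty(L^4),
\end{equation}
and \eqref{CHNS} holds a.e.\ for some pressure $p$.
\end{definition}

The order parameter of a strong solution is continuous on $\overline Q$ and has constant mean. Since derivatives of Sobolev functions vanish a.e.\ on level sets, we have
\begin{equation}\label{level}
\lambda\nabla\varphi=0,\qquad\lambda\,\partial_t\varphi=0,\qquad-\Delta\varphi=(\mu+\kappa\varphi)\mathbf 1_{\{|\varphi|<1\}}\qquad\text{a.e. in }Q.
\end{equation}
Section 3 shows that each $u$ has exactly one strong solution. Thus $S:U\to L^2(Q)\times U$, $S(u):=(\varphi,v)$, is well defined.

\begin{definition}[Optimal control problem]
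We consider the problem
\begin{equation}\label{P}
\min\ j(u):=\cJ(S(u),u)\quad\text{over }u\in U_{ad}.\tag{$P$}
\end{equation}
\end{definition}

\begin{definition}[Nondegeneracy]\label{D:ND}
A control is nondegenerate if its state satisfies $\mu\in L^\infty(Q)$ and, for some $c_0\in(0,\frac12]$,
\[
\varphi\,(\mu+\kappa\varphi)\ge c_0\qquad\text{a.e. on }\{|\varphi|\ge1-c_0\}.
\]
\end{definition}

\begin{remark}
By \eqref{level}, $\lambda=\mu+\kappa\varphi$ a.e.\ on the active set $\cA:=\{|\varphi|=1\}\subset\overline Q$. Hence nondegeneracy is a strict complementarity condition, and it gives $|\lambda|\ge c_0$ a.e.\ on $\cA$. It clearly holds if $\|\mu\|_{L^\infty(Q)}<\kappa$.

It also holds for every equilibrium. Indeed, let $\mu$ be constant and $\{\varphi=1\}\neq\emptyset$. If $\mu+\kappa\le0$, then $1-\varphi$ is superharmonic near its zeros by \eqref{level}. The strong maximum principle and Hopf's lemma give $\varphi\equiv1$, which contradicts the condition on the mean. So $\mu+\kappa>0$. The phase $\{\varphi=-1\}$ is treated in the same way.
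\end{remark}

\section{Existence and Lipschitz stability of states}

The existence theory follows known lines; see \cite{Ab,Gi,AGG24}. We include it because we need a force and bounds that are locally uniform in $u$. The first result is essentially contained in \cite[sections 2 and 8]{AGG24}. Its proof is recalled in the appendix.

\begin{proposition}[Cahn--Hilliard system with drift]\label{P:CH}
For every $v\in Z:=L^4(Q;\R^2)\cap L^2(H^1_{0,\sigma})$, the system \eqref{CH1}--\eqref{CH2} with its initial and boundary conditions has a solution with the regularity \eqref{reg}. The norms in \eqref{reg} are bounded in terms of $\|v\|_{L^2(H^1)}$.
\end{proposition}

Let $(\varphi,\mu,\lambda)$ and $(\tilde\varphi,\tilde\mu,\tilde\lambda)$ be solutions for the drifts $v,\tilde v\in Z$. We define
\[
\tilde a(\delta,\omega;z):=(\nabla\delta,\nabla z)-\kappa(\delta,z)-(\varphi\omega+\delta\tilde v,\nabla Nz).
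\]
By \eqref{interp} and Young's inequality,
\begin{equation}\label{coerc}
\tilde a(\delta,\omega;\delta)\ge\tfrac12\|\nabla\delta\|^2-C(1+\|\tilde v\|_{L^4}^2)\|\delta\|_*^2-\|\omega\|^2 .
\end{equation}
For $\delta=\tilde\varphi-\varphi$ and $\omega=\tilde v-v$, testing the difference of the equations \eqref{CH1} with $N\delta$ gives
\begin{equation}\label{diffCH}
\tfrac12\|\delta(t)\|_*^2+\int_0^t\big[\tilde a(\delta,\omega;\delta)+(\tilde\lambda-\lambda,\delta)\big]\,dt'=0 .
\end{equation}
The last term is nonnegative, so Gronwall's lemma yields $\|\delta\|_{Y(0,T)}\lesssim\|\omega\|_{L^2(Q)}$. In particular, $\varphi$ is unique. Then $\mu$ and $\lambda$ are unique as well, since $\lambda=0$ on the non-empty open set $\{|\varphi(t)|<1\}$.

\begin{lemma}[Linear momentum equation]\label{L:Stokes}
Let $|\varphi|\le1$, $\nabla\varphi\in L^\infty(Q)$, $\partial_t\varphi\in L^2(Q)$ and $b\in L^4(Q;\R^2)$. For $F\in U$ and $y_0\in H^1_{0,\sigma}$ there is a unique $y\in X$ with
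\[
\PP\big[\rho(\varphi)\partial_ty+(b\cdot\nabla)y-\dv(2\eta(\varphi)\epsilon(y))-F\big]=0,\qquad y(0)=y_0 .
\]
For $t\le T$, the $X$-norm of $y$ on $(0,t)$ is at most $C(\|F\|_{L^2(0,t;L^2)}+\|y_0\|_{H^1})$, where $C$ depends only on bounds for the stated norms of $\varphi$ and $b$.
\end{lemma}

\begin{proof}
Let $y\in X$ be a solution. We use $\|\nabla y\|_{L^4}^2\lesssim\|\nabla y\|\|y\|_{H^2}$. After division by $\eta(\varphi)$, the regularity theory of the stationary Stokes system gives
\[
\|y\|_{H^2}\lesssim\|\partial_ty\|+\|F\|+(1+\|b\|_{L^4}^2)\|\nabla y\|.
\]
Testing with $\partial_ty$ then leads to
\[
\frac d{dt}\int_\Omega\eta(\varphi)|\epsilon(y)|^2dx+c\|\partial_ty\|^2\lesssim\|F\|^2+(1+\|b\|_{L^4}^4+\|\partial_t\varphi\|^2)\|\nabla y\|^2 .
\]
The estimate follows from the inequalities of Korn and Gronwall. It is uniform along the segment that joins $(\rho(\varphi),\eta(\varphi),b)$ to $(1,1,0)$. The method of continuity therefore gives existence.
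\end{proof}

\begin{theorem}[Existence of feasible points]\label{T:ex}
For every $u\in U$ there is a strong solution. For all strong solutions, $\|v\|_X$ and the norms in \eqref{reg} are bounded in terms of $\|u\|_U$.
\end{theorem}

\begin{proof}
Given $v\in Z$, let $(\varphi,\mu,\lambda)$ be as in Proposition \ref{P:CH}. Then $b=\rho(\varphi)v-\rho'\nabla\mu$ belongs to $L^4(Q)$ and satisfies
\begin{equation}\label{mass}
\partial_t\rho(\varphi)+\dv b=0,\qquad b\cdot n_{|\partial\Omega}=0 .
\end{equation}
Let $\mathcal T(v)$ be the solution from Lemma \ref{L:Stokes} for $F=\mu\nabla\varphi+u$ and $y_0=v_a$. The map $\mathcal T$ sends bounded subsets of $Z$ to bounded subsets of $X$, and $X$ is compactly embedded in $Z$. If $v_n\to v$ in $Z$, then weak limits of the associated solutions solve the problems for $v$, which are uniquely solvable. Hence $\mathcal T:Z\to Z$ is continuous and compact.

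Suppose that $v=\iota\mathcal T(v)$ with $\iota\in[0,1]$. We test the momentum equation with $v$ and \eqref{CH1} with $\iota\mu$. Using \eqref{level} and \eqref{mass} we obtain
\[
\frac d{dt}\int_\Omega\frac{\rho(\varphi)|v|^2+\iota|\nabla\varphi|^2-\iota\kappa\varphi^2}2\,dx+\int_\Omega2\eta(\varphi)|\epsilon(v)|^2dx+\iota\|\nabla\mu\|^2=\iota(u,v).
\]
So $v$ is bounded in $L^\infty(L^2)\cap L^2(H^1_{0,\sigma})\subset Z$, and Schaefer's theorem provides a fixed point. The case $\iota=1$ gives the asserted bounds.
\end{proof}

The difference of two mass fluxes contains $\nabla(\tilde\mu-\mu)$, for which no Lipschitz estimate is at hand. We therefore treat the momentum equation by transposition. Given two strong solutions, one of them marked by tildes, we put
\[
L^*q:=-\rho(\varphi)\partial_tq-(b\cdot\nabla)q-\dv(2\eta(\varphi)\epsilon(q)),\qquad\hat\eta:=\int_0^1\eta'(\varphi+r(\tilde\varphi-\varphi))\,dr,
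\]
and
\begin{align*}
\tilde R(\delta,\omega;q):={}&\rho'\big((\nabla N\delta\cdot\nabla)\tilde v,\partial_tq\big)-\rho'\big((\nabla N\delta\cdot\nabla)q,\partial_t\tilde v\big)
-\big(([\bar\rho\omega+\rho'\PP(\varphi\omega+\delta\tilde v)]\cdot\nabla)\tilde v,q\big)\\
&-2\big(\hat\eta\,\delta\,\epsilon(\tilde v),\epsilon(q)\big)+\big(\nabla\delta\otimes\nabla\tilde\varphi+\nabla\varphi\otimes\nabla\delta,\nabla q\big).
\end{align*}
If the two solutions coincide, we write $a$ and $R$ instead of $\tilde a$ and $\tilde R$. By \eqref{interp} we have $\|\nabla N\delta\|_{L^4(I;L^\infty)}\lesssim\|\delta\|_{Y(I)}$. Together with the embeddings of $X$, H\"older's inequality shows that on each interval $I\subset(0,T)$
\begin{equation}\label{Rest}
\int_I|\tilde R(\delta,\omega;q)|\,dt\lesssim\big(\|\delta\|_{Y(I)}+\|\omega\|_{L^2(I;L^2)}\big)\big(|I|^{1/4}\|\partial_tq\|_{L^2(I;L^2)}+\|q\|_{L^4(I;H^1)}\big).
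\end{equation}
The norm of $\partial_tq$ is needed only for the first term of $\tilde R$.

\begin{lemma}[A priori estimate]\label{L:apriori}
Let $\delta\in L^\infty(H)\cap L^2(\Hb)$, $\omega\in L^2(L^2_\sigma)$ and $\gamma\ge0$ satisfy
\begin{align}
\tfrac12\|\delta(t)\|_*^2+\int_0^t\tilde a(\delta,\omega;\delta)\,dt'&\le\gamma\|\nabla\delta\|_{L^2(0,t;L^2)}&&\text{for a.e. }t,\label{ap1}\\
\Big|\int_0^T\big[(\omega,L^*q)-\tilde R(\delta,\omega;q)\big]dt\Big|&\le\gamma\|q\|_X&&\text{for all }q\in X_T.\label{ap2}
\end{align}
Then $\|\delta\|_{Y(0,T)}+\|\omega\|_{L^2(Q)}\le C\gamma$, where $C$ depends only on bounds for the two controls.
\end{lemma}

\begin{proof}
Let $\varrho(t):=\|\omega\|_{L^2(0,t;L^2)}$. From \eqref{coerc} and \eqref{ap1} we get $\|\delta\|_{Y(0,t)}\lesssim\varrho(t)+\gamma$. By Lemma \ref{L:Stokes} with time reversed, there is $q\in X_T$ with $\PP L^*q=\omega\mathbf 1_{(0,t)}$. It vanishes on $(t,T)$ and satisfies $\|q\|_X\lesssim\varrho(t)$. We insert $q$ into \eqref{ap2} and apply \eqref{Rest} separately before and after the time $(t-\tau)^+$. Since $\|q\|_{L^4(I;H^1)}\lesssim|I|^{1/4}\|q\|_X$, this gives
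\[
\varrho(t)\le C\varrho((t-\tau)^+)+C\tau^{1/4}\varrho(t)+C\gamma .
\]
We fix $\tau$ with $C\tau^{1/4}\le\frac12$ and conclude in finitely many steps.
\end{proof}

\begin{theorem}[Lipschitz stability]\label{T:Lip}
Consider strong solutions for $u$ and $\tilde u$, and set $\delta=\tilde\varphi-\varphi$, $\omega=\tilde v-v$. Then
\begin{equation}\label{diffNS}
\int_0^T(\omega,L^*q)\,dt=\int_0^T\big[\tilde R(\delta,\omega;q)+(\tilde u-u,q)\big]dt\qquad\forall q\in X_T .
\end{equation}
Moreover, for $u,\tilde u$ in a bounded set,
\begin{equation}\label{Lip}
\|\delta\|_{Y(0,T)}^2+\|\omega\|_{L^2(Q)}^2+\int_Q\big(|\tilde\lambda|(1-|\varphi|)+|\lambda||\delta|\big)\,dx\,dt\lesssim\|\tilde u-u\|_U^2 .
\end{equation}
In particular, strong solutions are unique.
\end{theorem}

\begin{proof}
We subtract the momentum equations and test with $q$. By \eqref{mass}, the terms containing $\partial_t\omega$, $(b\cdot\nabla)\omega$ and $\epsilon(\omega)$ produce the left-hand side of \eqref{diffNS}. By \eqref{level}, $(\mu\nabla\varphi,q)=(\nabla\varphi\otimes\nabla\varphi,\nabla q)$. The capillary and viscous terms thus give the second line of $\tilde R$. What remains on the right-hand side, besides the controls, is
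\begin{equation}\label{rest}
-\rho'(\delta\,\partial_t\tilde v,q)-\big(((\tilde b-b)\cdot\nabla)\tilde v,q\big).
\end{equation}
With $F:=\varphi\omega+\delta\tilde v$, equation \eqref{CH1} yields $\nabla(\tilde\mu-\mu)=F-\PP F-\nabla N\partial_t\delta$. Therefore
\[
\tilde b-b=\bar\rho\omega+\rho'\PP F+\rho'\nabla N\partial_t\delta .
\]
We integrate by parts, first in time and then in space, using $\delta(0)=0$ and $q(T)=0$. This gives
\[
\int_0^T\big((\nabla N\partial_t\delta\cdot\nabla)\tilde v,q\big)dt=\int_0^T\Big[\big((\nabla N\delta\cdot\nabla)q,\partial_t\tilde v\big)-\big((\nabla N\delta\cdot\nabla)\tilde v,\partial_tq\big)-(\delta\,\partial_t\tilde v,q)\Big]dt ,
\]
first for smooth $\tilde v$ and then, by density, for $\tilde v\in X$. Hence \eqref{rest} integrates to the first line of $\tilde R$, and \eqref{diffNS} follows.

By \eqref{diffCH} and \eqref{diffNS}, Lemma \ref{L:apriori} applies with $\gamma=\|\tilde u-u\|_U$. The remaining part of \eqref{Lip} follows from \eqref{diffCH}, because $(\tilde\lambda-\lambda)\delta\ge|\tilde\lambda|(1-|\varphi|)+|\lambda||\delta|$ a.e.
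\end{proof}

The bounds and the uniqueness show that $S$ maps weakly convergent sequences to strongly convergent ones. Hence \eqref{P} has a global solution if, e.g., $\cJ$ is weakly lower semicontinuous and $U_{ad}$ is bounded.

We close the section with a fractional estimate for $\partial_t\varphi$. The argument is familiar from the error analysis of gradient flows; cf.\ \cite{Ru,NSV}.

\begin{lemma}[Time regularity]\label{L:time}
Let $y:=\partial_t\varphi$, extended by zero outside $(0,T)$. Then $y$ is bounded in $L^\infty(\R;H)$, and
\[
\frac1h\int_0^h\int_\R\|y(t+r)-y(t)\|_*^2\,dt\,dr\le Ch\qquad\text{for }0<h\le\min\{1,T\},
\]
uniformly for $u$ in bounded sets.
\end{lemma}

\begin{proof}
We have $\|y\|_*\le\|\nabla\mu\|+\|v\|$. Define $g$ by $(g,z)=\kappa(\varphi,z)+(\varphi v,\nabla Nz)$ for $z\in\Hb$, with $g$ of mean zero. Then $g$ is bounded in $H^1(0,T;L^2)$. Put $\mathcal E:=\frac12\|\nabla\varphi\|^2$. By \eqref{level}, $\mathcal E'=-\|y\|_*^2+(g,y)$. By \eqref{CH2} and convexity, for a.e.\ $t<T-h$,
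\[
(y(t),\varphi(t+h)-\varphi(t))_*+\mathcal E(t+h)-\mathcal E(t)\ge(g(t),\varphi(t+h)-\varphi(t)).
\]
We write the differences as integrals and expand the square to obtain
\[
\int_0^h\|y(t+r)-y(t)\|_*^2dr\le\int_0^h\Big[\|y(t)\|_*^2-\|y(t+r)\|_*^2+2\big(g(t+r)-g(t),y(t+r)\big)\Big]dr .
\]
After integration over $t\in(0,T-h)$, the first two terms telescope to at most $h\int_0^h\|y\|_*^2dt\lesssim h^2$. The third is at most $Ch^2\|\partial_tg\|_{L^2(Q)}\|y\|_{L^2(Q)}$. The remaining values of $t$ contribute $O(h^2)$, since $y$ is bounded in $H$.
\end{proof}

\section{Geometry of the interfacial layer}

From now on, $u$ is a fixed nondegenerate control with state $(\varphi,\mu,\lambda,v)$. We extend $\varphi$ to $t<0$ and $t>T$ by its initial and final value, and we set
\[
\psi:=1-|\varphi|,\qquad\sigma:=\sqrt\psi .
\]
Part (b) of the next lemma is Caffarelli's growth estimate \cite{Ca}, adapted to the Neumann condition.

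\begin{lemma}[Growth near the pure phases]\label{L:growth}
There are $L,c_1,\ell_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] $|\varphi(x,t)-\varphi(x,t')|\le L|t-t'|^{1/2}$ and $|\sigma(x,t)-\sigma(x',t')|\le L(|x-x'|+|t-t'|^{1/4})$.
\item[(b)] If $x\in\Omega$, $\sigma(x,t)>0$ and $\ell\le\ell_0$, then $\sigma(y,t)\ge c_1\ell$ for some $y\in\overline\Omega$ with $|y-x|\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi$ is continuous, it suffices to consider almost all times in $(0,T)$. By \eqref{level}, $\Delta\varphi$ is bounded.

(a) Let $z=\varphi(t)-\varphi(t')$. The Neumann heat semigroup satisfies $z=e^{\tau\Delta}z-\int_0^\tau e^{r\Delta}\Delta z\,dr$. In two dimensions this gives
\[
\|z\|_{L^\infty}\lesssim\tau^{-1}\|z\|_*+\tau\|\Delta z\|_{L^\infty}\lesssim\tau^{-1}|t-t'|+\tau .
\]
The choice $\tau=|t-t'|^{1/2}$ proves the first estimate, and hence the regularity of $\sigma$ in time. Next we apply Harnack's inequality and the gradient estimate for the Neumann problem to $1\mp\varphi\ge0$. This yields $|\nabla\varphi(x)|\lesssim\psi(x)/r+r$ for small $r$. Taking $r$ proportional to $\sigma(x)$, we get $|\nabla\varphi|\lesssim\sigma$. Thus $\sigma$ is Lipschitz continuous in $x$.

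(b) We may assume $\psi<c_0$ on $\overline\Omega\cap\overline{B_\ell(x)}$. For small $\ell$, the sign of $\varphi$ is constant there. By nondegeneracy, $\Delta\psi\ge c_0$ in $G:=\Omega\cap B_\ell(x)\cap\{\psi>0\}$. Choose $\varrho\in C^2(\overline\Omega)$ with $\partial_n\varrho=-1$, and let $\Theta(y):=|y-x|^2e^{-A\varrho(y)}$. On $\partial\Omega$ we have $(y-x)\cdot n(y)\ge-C|y-x|^2$, so $\partial_n\Theta>0$ for a large constant $A$.

For small $c>0$, the function $\psi-c\Theta$ is subharmonic in $G$ and positive at $x$. Its maximum over $\overline G$ is attained on $\partial G$. It is not attained where $\psi=0$. It is not attained on $\partial\Omega\cap B_\ell(x)$ either, since there the normal derivative is negative. So it is attained at some $y\in\partial B_\ell(x)$, and $\psi(y)\ge c\Theta(y)\gtrsim\ell^2$.
\end{proof}

For $h>0$ and $t\in\R$ we introduce the non-empty open set
\[
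O_h(t):=\{x\in\Omega:\ \sigma(x,t')>0\text{ for some }t'\text{ with }|t'-t|<h\}.
\]

\begin{lemma}[Inactive discs]\label{L:discs}
There are $h_0\in(0,\min\{1,T\}]$ and $C_1\ge2$ such that, for $h\le h_0$, $\ell:=h^{1/4}$ and $t\in\R$, one can find finitely many points $y_i$ with the following properties.
\begin{enumerate}
\item[(a)] $B_{2\ell}(y_i)\subset\Omega$, and $\sigma\ge\ell$ on $B_{2\ell}(y_i)\times[t-2h,t+2h]$.
\item[(b)] The discs $B_{C_1\ell}(y_i)$ cover $O_h(t)$. For each $A$, the overlap of the discs $B_{A\ell}(y_i)$ is bounded by a constant that depends only on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a maximal $\ell$-separated subset of $O_h(t)$, and put $A_0:=(1+7L)/c_1$. By Lemma \ref{L:growth}(b) there are $t_i$ and $z_i$ with $|t_i-t|<h$, $|z_i-x_i|\le A_0\ell$ and $\sigma(z_i,t_i)\ge c_1A_0\ell$. For small $h_0$ we can choose $y_i$ with $|y_i-z_i|\le3\ell$ and $B_{2\ell}(y_i)\subset\Omega$. By Lemma \ref{L:growth}(a), $\sigma\ge(c_1A_0-7L)\ell=\ell$ on the cylinder in (a). Part (b) holds with $C_1=A_0+4$, because $|y_i-x_i|\le(A_0+3)\ell$.
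\end{proof}

Fix a radial $\theta\in C_c^\infty(B_1)$ with $\theta\ge0$ and $\int\theta=1$. For the points of Lemma \ref{L:discs} we set
\[
\theta_i:=\ell^{-2}\theta\Big(\frac{\cdot-y_i}\ell\Big),\qquad[g]^2:=\sum_i(g,\theta_i)^2,\qquad D:=\Omega\cap\bigcup_iB_{2C_1\ell}(y_i).
\]
Then $\|\nabla^n\theta_i\|\lesssim\ell^{-1-n}$. Applying Poincar\'e's inequality near each $y_i$ and summing, we obtain
\begin{equation}\label{Poinc}
\|g\|_{L^2(D)}\lesssim\ell\big(\|\nabla g\|+[g]\big)\qquad\forall g\in H^1(\Omega).
\end{equation}

Now let $s\downarrow0$ along a sequence, let $(k_s)$ be bounded in $U$, and let $(\varphi_s,\mu_s,\lambda_s,v_s)$ be the state for $u+sk_s$. All constants below are independent of $s$, $h$ and $t$. The perturbed states need not be nondegenerate. Nevertheless, discs on scales above $s^{1/4}$ remain inactive for them.

\begin{lemma}[Persistence of inactive discs]\label{L:persist}
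There is $K\ge2$ such that the following holds for a.e.\ $t\in(0,T)$ and $r:=s^{1/4}$. If $B_{2r}(x)\subset\Omega$ and $\sigma(\cdot,t)\ge Kr$ on $B_{2r}(x)$, then $|\varphi_s(x,t)|<1$.
\end{lemma}

\begin{proof}
Define $W(y):=r^{-2}(\varphi_s-\varphi)(x+ry,t)$ on $B_2$. By \eqref{Lip} we have $\|\varphi_s(t)-\varphi(t)\|_*\lesssim r^4$, and therefore
\begin{equation}\label{weakW}
\Big|\int_{B_2}W\zeta\,dy\Big|\lesssim\|\nabla\zeta\|_{L^2(B_2)}\qquad\forall\zeta\in H^1_0(B_2).
\end{equation}
Let $A$ be the mean of $\mu_s+\kappa\varphi_s$ over $B_{2r}(x)$, and let $\Sigma_s\subset B_2$ be the rescaled set $\{|\varphi_s|<1\}$. We use \eqref{level}, the bound on $\Delta\varphi$, the bound on $\|\nabla(\mu_s+\kappa\varphi_s)\|$, and the scale invariance of Poincar\'e's inequality in the plane. They give
\[
-\Delta W=A\mathbf 1_{\Sigma_s}+F,\qquad\|F\|_{L^2(B_2)}\le C .
\]
The solution $W_0\in H^1_0(B_2)$ of $-\Delta W_0=F$ is bounded by $C$. Hence $V:=W-W_0$ satisfies \eqref{weakW} and $-\Delta V=A\mathbf 1_{\Sigma_s}$. Replacing $V$ by $-V$ if necessary, we may assume $A\ge0$.

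Then $V$ is superharmonic, and the mean value inequality together with \eqref{weakW} gives $V\ge-C$ on $B_{3/2}$. Fix $\zeta\in C_c^\infty(B_{3/2})$ with $\zeta\ge0$ and $\zeta=1$ on $B_1$. Testing $V+C\ge0$ with $\zeta$ shows that $V$, and hence $W$, is bounded in $L^1(B_1)$. Outside $\Sigma_s$ we have $|W|\ge K^2$. So $|\Sigma_s\cap B_1|\ge1$ for large $K$, and
\[
A\le A\int_{\Sigma_s}\zeta\,dy=-\int_{B_2}V\Delta\zeta\,dy\le C .
\]
The interior estimate for $\Delta$ now yields $|W(0)|\le C$ with $C$ independent of $K$. If $K^2>C$, then $|\varphi_s(x,t)|\le1-K^2r^2+Cr^2<1$.
\end{proof}

\section{Estimates for the difference quotients}

We consider
\[
\delta_s:=\frac{\varphi_s-\varphi}s,\qquad\omega_s:=\frac{v_s-v}s,\qquad\xi_s:=\frac{\lambda_s-\lambda}s .
\]
These quotients, and all test functions on $Q$, are extended by zero outside $Q$. Let $\cC$ be the set of nonnegative $\chi\in C_c^\infty((-\infty,T))$, and let
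\[
\cV:=H^{1/4}(\R;L^2)\cap L^2(\R;H^1),\qquad\cV_0:=\{z\in\cV:\ z=0\text{ a.e. on }\cA\text{ and outside }Q\}.
\]
The $H^{1/4}$-seminorm is the square root of $\iint\|z(t)-z(t')\|^2|t-t'|^{-3/2}dt\,dt'$. Hence truncations are bounded on $\cV$. By Lemma \ref{L:growth}(a), so is multiplication by a Lipschitz function of $\varphi$.

We use Calder\'on's reproducing formula in time. Fix a real $\Gamma\in C_c^\infty((-1,1))$ with $\int\Gamma=0$ and $\int_0^\infty|\hat\Gamma(r)|^2\frac{dr}r=1$. For a function $y$ on $\R$ with values in a Hilbert space, put
\[
y^h:=\tfrac1h\Gamma\big(\tfrac\cdot h\big)*y,\qquad y^{[h]}:=\tfrac1h\Gamma'\big(\tfrac\cdot h\big)*y=h\,\partial_ty^h,\qquad d\nu:=dt\,\frac{dh}h .
\]
For $0\le\alpha<1$, Plancherel's theorem shows that both
\begin{equation}\label{LP}
\int_0^\infty\!\!\int_\R h^{-2\alpha}\|y^h\|^2d\nu\qquad\text{and}\qquad\int_0^\infty\!\!\int_\R h^{-2\alpha}\|y^{[h]}\|^2d\nu
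\end{equation}
are positive multiples of $\int_\R|\tau|^{2\alpha}\|\hat y(\tau)\|^2d\tau$. It also gives
\begin{equation}\label{Cald}
\int_\R(y,z)\,dt=\int_0^\varepsilon\!\!\int_\R(y^h,z^h)\,d\nu+\int_\R(\Phi_\varepsilon*y,z)\,dt .
\end{equation}
Here $\hat\Phi_\varepsilon(\tau)=1-\int_0^\varepsilon|\hat\Gamma(h\tau)|^2\frac{dh}h$, so that $\Phi_\varepsilon$ is a smooth approximate identity supported in $[-2\varepsilon,2\varepsilon]$. Note that for $z\in\cV_0$ the functions $z^h(t)$ and $z^{[h]}(t)$ vanish a.e.\ outside $O_h(t)$.

Fix $\chi\in\cC$. Let $G_s\in L^2(\Hb)$ be given by $(\nabla G_s,\nabla z)=(\varphi\omega_s+\delta_sv_s,\nabla z)$ for all $z\in\Hb$, and define
\[
d_s:=\chi\delta_s,\qquad m_s:=\chi\Big(\frac{\mu_s-\mu}s-G_s\Big)-\chi'N\delta_s,\qquad f_s:=\chi(\kappa\delta_s+G_s)+\chi'N\delta_s .
\]
On $\Omega\times\R$, with weak Neumann conditions, these functions satisfy
\begin{equation}\label{lin}
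\partial_td_s=\Delta m_s,\qquad m_s=-\Delta d_s-f_s+\chi\xi_s .
\end{equation}

\begin{theorem}[Uniform fractional estimates]\label{T:key}
For each $\chi\in\cC$ there is $C$ such that, for all small $s$,
\begin{gather}
\int_0^{h_0}\!\!\int_\R h^{1/2}\|m_s^h(t)\|_{L^2(O_h(t))}^2\,d\nu\le C,\label{key1}\\
\|\chi\delta_s\|_{\cV}\le C,\label{key2}\\
\Big|\int_0^T\chi\,(\xi_s,z)\,dt\Big|\le C\|z\|_{\cV}\qquad\forall z\in\cV_0.\label{key3}
\end{gather}
\end{theorem}

\begin{proof}
We write $d,m,f$ for $d_s,m_s,f_s$ and put $e:=d\,\mathbf 1_\cA$. Norms without a time argument refer to $\Omega\times\R$ in step 1.

1. \emph{Basic bounds.} From \eqref{Lip} and $|\lambda|\ge c_0$ on $\cA$ we have
\begin{equation}\label{basic}
\|d\|_{L^\infty(\R;H)}+\|\nabla d\|_{L^2}+\|f\|_{L^2}\le C,\qquad\|e\|_{L^1}\le Cs,\qquad\|e\|_{L^2}^2\le Cs^{1/2}.
\end{equation}
The last bound follows from $\|e\|_{L^2}^2\le\|e\|_{L^1}^{1/2}\|d\|_{L^3}^{3/2}$ and \eqref{interp}. Next, $\partial_td=s^{-1}\chi(\partial_t\varphi_s-\partial_t\varphi)+\chi'\delta_s$, and $\chi'\delta_s$ is Lipschitz in $H$ with constant $C/s$. Since $\Gamma$ has mean zero, Lemma \ref{L:time} gives
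\begin{equation}\label{small}
\int_\R\|\nabla m^h\|^2dt=\int_\R\|(\partial_td)^h\|_*^2\,dt\le C\,\frac h{s^2}\qquad(h\le h_0).
\end{equation}
For given $t$ and $h$ we abbreviate
\[
M:=m^h(t),\qquad E:=d^{[h]}(t),\qquad\beta:=\|\nabla d^h(t)\|+\|\nabla E\|+\|f^h(t)\| .
\]
By \eqref{lin}, \eqref{LP} and \eqref{basic},
\begin{equation}\label{ME}
(\nabla M,\nabla g)=-h^{-1}(E,g)\quad\forall g\in H^1(\Omega),\qquad\|E\|_*\le C,\qquad\int_0^\infty\!\!\int_\R\beta^2d\nu\le C .
\end{equation}
We set $h_s:=K^4s$ and assume $h_s\le h_0$.

2. \emph{The scales $h_s\le h\le h_0$: estimate of $E$.} Let $\ell=h^{1/4}$ and take the discs of Lemma \ref{L:discs}. Since $\ell\ge Ks^{1/4}$, Lemma \ref{L:persist} shows that $\chi\xi_s=0$ a.e.\ on $B_\ell(y_i)\times[t-2h,t+2h]$. Hence $M=-\Delta d^h-f^h$ on $B_\ell(y_i)$, and
\[
(M,\theta_i)=(\nabla d^h,\nabla\theta_i)-(f^h,\theta_i),\qquad(E,\theta_i)=h(M,\Delta\theta_i)=h(\nabla d^h,\nabla\Delta\theta_i)-h(f^h,\Delta\theta_i).
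\]
Summing the squares and using \eqref{Poinc}, we find
\begin{equation}\label{holes}
[M]\lesssim\ell^{-2}\beta,\qquad[E]\lesssim\beta,\qquad\|E\|_{L^2(D)}\lesssim\ell\beta .
\end{equation}
Outside $O_h(t)\subset D$ we have $E=e^{[h]}(t)$. Consequently,
\begin{equation}\label{Ebig}
h^{-1/2}\|E\|^2\lesssim\beta^2+h^{-1/2}\|e^{[h]}(t)\|^2 .
\end{equation}

3. \emph{The same scales: estimate of $M$.} We argue by duality. Let $F\in L^2(\Omega)$ vanish outside $O_h(t)$, with $\|F\|=1$. Let $g\in H^1(\Omega)$ solve
\begin{equation}\label{dual}
(\nabla g,\nabla z)+\sum_i(g,\theta_i)(z,\theta_i)=(F,z)\qquad\forall z\in H^1(\Omega).
\end{equation}
Testing with $g$ and using \eqref{Poinc} gives
\[
\|\nabla g\|+[g]\lesssim\ell,\qquad\|g\|_{L^2(D)}\lesssim\ell^2,\qquad\|\Delta g\|\lesssim1+\ell^{-1}[g]\lesssim1 .
\]
Let $D':=\Omega\cap\bigcup_iB_{C_1\ell}(y_i)$. The local maximum estimate for the planar Neumann problem yields
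\[
\sup_{D'}|g|\lesssim\ell^{-1}\|g\|_{L^2(D)}+\ell\|\Delta g\|\lesssim\ell .
\]
The functions $F$ and $\theta_i$ vanish outside $D'$. Testing \eqref{dual} with $(\pm g-\sup_{D'}|g|)^+$ therefore shows that $\|g\|_{L^\infty(\Omega)}\lesssim\ell$.

Now we take $z=M$ in \eqref{dual}. By \eqref{ME} and \eqref{holes},
\[
|(F,M)|\le h^{-1}|(E,g)|+[g][M]\lesssim h^{-1}|(E,g)|+\ell^{-1}\beta .
\]
Let $\zeta:=(1-\ell^{-1}\dist(\cdot,O_h(t)))^+$, which vanishes outside $D$. Then $|(E,\zeta g)|\lesssim\ell^3\beta$. We estimate the remaining part in two ways:
\begin{align*}
|(E,(1-\zeta)g)|&\le\|e^{[h]}(t)\|_{L^1}\|g\|_{L^\infty}\lesssim\ell\,\|e^{[h]}(t)\|_{L^1},\\
|(E,(1-\zeta)g)|&\le\|E\|_*\big(\|\nabla g\|+\ell^{-1}\|g\|_{L^2(D)}\big)\lesssim\ell .
\end{align*}
Taking the geometric mean of these bounds and then the supremum over $F$, we obtain
\begin{equation}\label{Mbig}
h^{1/2}\|M\|_{L^2(O_h(t))}^2\lesssim\beta^2+h^{-1}\|e^{[h]}(t)\|_{L^1}.
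\end{equation}
By \eqref{basic} and \eqref{ME}, the integrals of \eqref{Ebig} and \eqref{Mbig} with respect to $\nu$ over $h_s\le h\le h_0$ are at most
\[
C+C\int_{h_s}^\infty\Big(\frac{s^{1/2}}{h^{1/2}}+\frac sh\Big)\frac{dh}h\le C .
\]

4. \emph{The scales $h<h_s$.} Here we use the discs of Lemma \ref{L:discs} for the parameter $h_s$, with $\ell=h_s^{1/4}$. As in step 2, $[M]\lesssim\ell^{-2}\beta$. Since $O_h(t)\subset O_{h_s}(t)$, inequality \eqref{Poinc} gives
\[
h^{1/2}\|M\|_{L^2(O_h(t))}^2\lesssim h^{1/2}\ell^2\|\nabla M\|^2+h^{1/2}\ell^{-2}\beta^2\lesssim s\|\nabla M\|^2+\beta^2 .
\]
By \eqref{interp} and $\|E\|_*=h\|\nabla M\|$ we also have
\[
h^{-1/2}\|E\|^2\le h^{1/2}\|\nabla M\|\|\nabla E\|\lesssim s\|\nabla M\|^2+\beta^2 .
\]
By \eqref{small}, the integral of $s\|\nabla M\|^2$ over these scales is at most $C\int_0^{h_s}\frac hs\frac{dh}h\le C$. This proves \eqref{key1}. It also proves \eqref{key2} by \eqref{LP}, as the scales $h>h_0$ are controlled by the $L^2$-norm of $d$.

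5. \emph{The multipliers.} Let $\Phi:=\Phi_{h_0}$. We have $\|\nabla\Phi*m\|=\|\Phi'*d\|_*$. For each $t$, one disc of Lemma \ref{L:discs} with $h=h_0$ gives $|(\Phi*m,\theta_1)|\lesssim\|\nabla\Phi*d\|+\|\Phi*f\|$. Hence $\Phi*m$ is bounded in $L^2(\Omega\times\R)$.

For $z\in\cV_0$ we now use \eqref{Cald} with $\varepsilon=h_0$. The support of $z^h$, the bound \eqref{key1} and \eqref{LP} yield $|\int_\R(m,z)\,dt|\lesssim\|z\|_\cV$. Since $\chi\xi_s=m+\Delta d+f$, the estimate \eqref{key3} follows from \eqref{basic}.
\end{proof}

\section{Differentiability of the control-to-state operator}

We first define the critical cone. Let $\vartheta:=\max\{-1,\min\{1,2\varphi\}\}$, and let $\overline\cR$ be the closure in $\cV$ of the subspace
\[
\cR:=\{z\in\cV_0:\ |z|\le C\psi\text{ a.e. for some }C\}.
\]
We set
\begin{align*}
\cW&:=\{z\in L^\infty(H)\cap L^2(\Hb):\ z=0\text{ a.e. on }\cA,\ \ \chi z\in H^{1/2}(\R;H)\ \ \forall\chi\in\cC\},\\
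\cK&:=\{z\in\cW:\ \chi(\vartheta z)^+\in\overline\cR\ \ \forall\chi\in\cC\}.
\end{align*}
By \eqref{interp}, $\chi z\in\cV_0$ for $z\in\cW$. The additional condition in $\cK$ is a sign condition on those parts of $\cA$ which have measure zero but positive capacity.

For $\delta,z\in\cW$ and $\chi\in\cC$, choose $\chi_0\in\cC$ equal to one near the support of $\chi$. We denote by $\langle\partial_t\delta,\chi z\rangle$ the duality pairing of $\partial_t(\chi_0\delta)\in H^{-1/2}(\R;H)$ with $\chi z\in H^{1/2}(\R;H)$. It does not depend on $\chi_0$, and by density
\begin{equation}\label{chain}
\langle\partial_t\delta,\chi\delta\rangle=-\frac12\int_0^T\chi'\|\delta\|_*^2\,dt .
\end{equation}
The initial condition is encoded in the extension by zero.

\begin{theorem}[Directional differentiability]\label{T:diff}
Let $u\in U$ be nondegenerate. For every $k\in U$ there is exactly one pair $(\delta,\omega)\in\cK\times L^2(L^2_\sigma)$ such that
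\begin{align}
\langle\partial_t\delta,\chi(z-\delta)\rangle+\int_0^T\chi\,a(\delta,\omega;z-\delta)\,dt&\ge0&&\forall z\in\cK,\ \chi\in\cC,\label{VI}\\
\int_0^T\big[(\omega,L^*q)-R(\delta,\omega;q)\big]dt&=\int_0^T(k,q)\,dt&&\forall q\in X_T.\label{LNS}
\end{align}
The map $k\mapsto S'(u;k):=(\delta,\omega)$ is positively homogeneous and Lipschitz continuous, and
\begin{equation}\label{Bdiff}
\|S(u+k)-S(u)-S'(u;k)\|_{L^2(Q)\times U}=o(\|k\|_U)\qquad\text{as }\|k\|_U\to0 .
\end{equation}
\end{theorem}

\begin{proof}
1. \emph{Uniqueness.} Let $(\delta,\omega)$ be the difference of two solutions for the directions $k_1,k_2$. We test each inequality with the other solution and add. By \eqref{chain},
\[
-\frac12\int_0^T\chi'\|\delta\|_*^2\,dt+\int_0^T\chi\,a(\delta,\omega;\delta)\,dt\le0 .
\]
Letting $\chi$ tend to $\mathbf 1_{[0,t]}$ on $[0,T]$ gives \eqref{ap1} for a.e.\ $t$. Lemma \ref{L:apriori} yields
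\[
\|\delta\|_{Y(0,T)}+\|\omega\|_{L^2(Q)}\lesssim\|k_1-k_2\|_U .
\]

2. \emph{Compactness.} Let $s\downarrow0$ along a sequence, and let $k_s\rightharpoonup k$ weakly in $U$. By Theorems \ref{T:ex} and \ref{T:Lip}, $\varphi_s\to\varphi$ in $L^\infty(W^{1,\infty})$, and $v_s\to v$ weakly in $X$ and strongly in $L^4(H^1)\cap L^2(W^{1,4})$. Along a subsequence, $\delta_s\to\delta$ weakly-$*$ in $L^\infty(H)\cap L^2(\Hb)$ and $\omega_s\rightharpoonup\omega$ in $L^2(L^2_\sigma)$.

By \eqref{key2} and the compactness of the embedding of $\cV$ into $L^2$ on bounded time intervals, $\chi\delta_s\to\chi\delta$ strongly in $L^2(Q)$ for all $\chi\in\cC$. By \eqref{interp}, $\int_{T'}^T\|\delta_s\|^2dt\lesssim(T-T')^{1/2}$. Hence $\delta_s\to\delta$ in $L^2(Q)$, and by interpolation in $L^2(L^4)$. In particular, $\nabla N\delta_s\to\nabla N\delta$ in $L^2(L^\infty)$.

3. \emph{The limit belongs to $\cK$.} By \eqref{basic}, $\delta=0$ a.e.\ on $\cA$. Fix $\chi\in\cC$ and put $E:=(\chi\delta)^{[h]}(t)$, which vanishes outside $O_h(t)$ and has mean zero. From \eqref{lin} we get
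\[
h^{-1}\big(E,d_s^{[h]}(t)\big)_*=-(E,m_s^h(t))\le h^{-1/4}\|E\|\cdot h^{1/4}\|m_s^h(t)\|_{L^2(O_h(t))} .
\]
We integrate with respect to $\nu$ over $\varepsilon<h<h_0$. By \eqref{key1} and \eqref{key2}, the right-hand side is bounded independently of $s$ and $\varepsilon$. Letting first $s\to0$ and then $\varepsilon\to0$, we see from \eqref{LP} that $\chi\delta\in H^{1/2}(\R;H)$. Thus $\delta\in\cW$.

Since $|\varphi_s|\le1$, we have $0\le(\vartheta\delta_s)^+\le4\psi/s$. So $\chi(\vartheta\delta_s)^+\in\cR$. These functions are bounded in $\cV$ and converge in $L^2$ to $\chi(\vartheta\delta)^+$. As $\overline\cR$ is weakly closed, $\delta\in\cK$.

4. \emph{The variational inequality.} Let $z\in\cK$ and $\chi\in\cC$, and let $\chi_0$ be as above. We write $a_s$ and $R_s$ for $\tilde a$ and $\tilde R$ when the second solution is the state for $u+sk_s$. We have
\begin{equation}\label{VIs}
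\int_0^T\chi\big[(\partial_t\delta_s,z-\delta_s)_*+a_s(\delta_s,\omega_s;z-\delta_s)\big]dt=-\int_0^T\chi(\xi_s,z-\delta_s)\,dt\ge-\int_0^T\chi(\xi_s,z)\,dt .
\end{equation}
For $y\in\cR$, estimate \eqref{Lip} gives
\[
\Big|\int_0^T\chi_0(\xi_s,y)\,dt\Big|\lesssim s^{-1}\int_Q|\lambda_s|\psi\,dx\,dt\lesssim s .
\]
By \eqref{key3}, the left-hand side therefore tends to zero for every $y\in\overline\cR$. For small $s$, uniform convergence shows that $\vartheta=\operatorname{sign}\lambda_s$ wherever $\lambda_s\ne0$. As $\lambda z=0$, it follows that $\chi\xi_sz\le\xi_sy$ a.e., where $y:=\vartheta\chi(\vartheta z)^+\in\overline\cR$. So the lower limit of the right-hand side of \eqref{VIs} is nonnegative.

Now let $d_s$ and $m_s$ be formed with $\chi_0$. Then $\int_0^T\chi(\partial_t\delta_s,z)_*dt=-\int_\R(m_s,\chi z)\,dt$. By \eqref{Cald} and \eqref{key1},
\[
\Big|\int_0^T\chi(\partial_t\delta_s,z)_*\,dt-\int_\R(\Phi_\varepsilon'*d_s,\chi z)_*\,dt\Big|^2\le C\int_0^\varepsilon\!\!\int_\R h^{-1/2}\|(\chi z)^h\|^2d\nu .
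\]
The right-hand side does not depend on $s$ and vanishes as $\varepsilon\to0$. Letting first $s\to0$ and then $\varepsilon\to0$, we obtain
\[
\int_0^T\chi(\partial_t\delta_s,z)_*\,dt\to\langle\partial_t\delta,\chi z\rangle .
\]
Furthermore, $\int_0^T\chi(\partial_t\delta_s,\delta_s)_*dt=-\frac12\int_0^T\chi'\|\delta_s\|_*^2dt$ tends to $\langle\partial_t\delta,\chi\delta\rangle$ by \eqref{chain}. The term $-\int_0^T\chi\|\nabla\delta_s\|^2dt$ is weakly upper semicontinuous, and all other terms converge by step 2. Taking the upper limit in \eqref{VIs} gives \eqref{VI}.

5. \emph{The momentum equation.} By \eqref{diffNS},
\begin{equation}\label{NSs}
\int_0^T(\omega_s,L^*q)\,dt=\int_0^T\big[R_s(\delta_s,\omega_s;q)+(k_s,q)\big]dt\qquad\forall q\in X_T .
\end{equation}
For fixed $q$, step 2 shows that each term of $R_s$ pairs a weakly convergent factor with a strongly convergent one. This gives \eqref{LNS}.

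To prove strong convergence of $\omega_s$, let $q_s,q\in X_T$ solve $\PP L^*q_s=\omega_s$ and $\PP L^*q=\omega$. Then $q_s\to q$ weakly in $X$ and strongly in $L^4(H^1)$. By step 2, $(\nabla N\delta_s\cdot\nabla)v_s$ converges strongly in $L^2(Q)$. So the integral of the first term of $R_s(\delta_s,\omega_s;q_s-q)$ tends to zero. The other terms are bounded by $C\|q_s-q\|_{L^4(H^1)}$; see \eqref{Rest}. Inserting $q_s$ into \eqref{NSs} and $q$ into \eqref{LNS} thus yields $\|\omega_s\|_{L^2(Q)}\to\|\omega\|_{L^2(Q)}$.

6. \emph{The remainder.} Steps 2--5 prove existence. Together with uniqueness they show that
\begin{equation}\label{weakH}
s\downarrow0,\quad k_s\rightharpoonup k\qquad\Longrightarrow\qquad\frac{S(u+sk_s)-S(u)}s\to S'(u;k)\quad\text{strongly}.
\end{equation}
In particular, $S'(u;\cdot)$ is the directional derivative and is positively homogeneous. Moreover, $k_n\rightharpoonup k$ implies $S'(u;k_n)\to S'(u;k)$. To see this, choose $s_n\downarrow0$ such that the difference quotient for $(s_n,k_n)$ lies within $1/n$ of $S'(u;k_n)$, and apply \eqref{weakH}.

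If \eqref{Bdiff} were false, there would be $s_n\downarrow0$ and unit vectors $k_n\rightharpoonup k$ for which these difference quotients stay at a positive distance from $S'(u;k_n)$. But both sequences converge to $S'(u;k)$.
\end{proof}

The derivative can only be nonlinear because of thin parts of the pure phases. The next condition allows such parts at finitely many times. We write $\cA(t):=\{x:(x,t)\in\cA\}$.

\begin{definition}[Thick pure phases]
The state has thick pure phases if there is a finite set $\Sigma\subset[0,T]$ with the following property. For each compact $I\subset[0,T]\setminus\Sigma$ there is $C_I$ such that
\[
|\cA(t)\cap B_{C_Ir}(x)|\ge r^2/C_I\qquad\text{whenever }t\in I,\ x\in\Omega,\ r>0\text{ and }\sigma(x,t)\le r\le1/C_I .
\]
\end{definition}

This holds, for example, if on each such $I$ the sets $\cA(t)$ are uniformly Lipschitz and $\psi$ grows quadratically with the distance from $\cA(t)$. At the times in $\Sigma$, phases may appear, vanish, merge or split in an arbitrary way.

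\begin{theorem}[Fr\'echet differentiability]\label{T:Frechet}
Let $u$ be nondegenerate, and let its state have thick pure phases. Then $\cK=\cW$, and $S$ is Fr\'echet differentiable at $u$. The derivative $(\delta,\omega)=S'(u)k$ is the unique solution in $\cW\times L^2(L^2_\sigma)$ of \eqref{LNS} and
\begin{equation}\label{LCH}
\langle\partial_t\delta,\chi z\rangle+\int_0^T\chi\,a(\delta,\omega;z)\,dt=0\qquad\forall z\in\cW,\ \chi\in\cC .
\end{equation}
\end{theorem}

\begin{proof}
If $\overline\cR=\cV_0$, then $\cK=\cW$ is a linear space and \eqref{VI} is equivalent to \eqref{LCH}. The assertion then follows from Theorem \ref{T:diff}. So let $z\in\cV_0$. Since $\overline\cR$ is weakly closed, it suffices to approximate $z$ in $L^2$ by a sequence in $\overline\cR$ which is bounded in $\cV$.

By truncation we may assume that $z$ is bounded. The functions $t\mapsto\min\{1,(2-n\dist(t,\Sigma))^+\}$ are bounded in $H^{1/4}(\R)\cap L^\infty(\R)$ and tend to zero a.e. Hence we may also assume that $z$ is supported in $\overline\Omega\times I$ for a compact $I\subset[0,T]\setminus\Sigma$.

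Put $\zeta_r:=(1-\psi/r^2)^+$. Then $(1-\zeta_r)z\in\cR$, and $\zeta_rz\to0$ in $L^2$ as $r\to0$. The function $\zeta_r$ vanishes outside $\{\sigma\le r\}$. By Lemma \ref{L:growth}(a),
\[
|\nabla\zeta_r|\lesssim r^{-1},\qquad\int_\R\frac{|\zeta_r(x,t)-\zeta_r(x,t')|^2}{|t-t'|^{3/2}}\,dt'\lesssim\int_\R\frac{\min\{1,|\tau|r^{-4}\}}{|\tau|^{3/2}}\,d\tau\lesssim r^{-2}.
\]
In the $H^{1/4}$-seminorm of $\zeta_rz$ it suffices, by symmetry, to consider those $(x,t,t')$ with $\zeta_r(x,t)\neq0$. For them we use
\[
|\zeta_rz(t)-\zeta_rz(t')|\le|z(t)-z(t')|+|z(t)|\,|\zeta_r(t)-\zeta_r(t')| .
\]
We arrive at
\[
\|\zeta_rz\|_\cV^2\lesssim\|z\|_\cV^2+r^{-2}\int_{\{\sigma\le r\}}z^2\,dx\,dt .
\]
Cover $\{\sigma(\cdot,t)\le r\}$ by discs of radius $C_Ir$ whose centers are $r$-separated points of this set. By thickness, $z(t)$ vanishes on a fixed fraction of each disc. Poincar\'e's inequality then bounds the last term by $C\|\nabla z\|_{L^2(Q)}^2$ for small $r$.
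\end{proof}

\section{Stationarity conditions}

We now return to \eqref{P}. The partial derivatives $\cJ_\varphi,\cJ_v,\cJ_u$ are evaluated at $(S(u),u)$ and identified with $L^2(Q)$-functions, and $(\cdot,\cdot)_Q$ is the inner product of $L^2(Q)$.

\begin{theorem}[B-stationarity]\label{T:B}
Let $u\in U_{ad}$ be nondegenerate. Then $j(u+k)=j(u)+j'(u;k)+o(\|k\|_U)$, where
\[
j'(u;k)=(\cJ_\varphi,\delta)_Q+(\cJ_v,\omega)_Q+(\cJ_u,k)_Q
\]
and $(\delta,\omega)$ solves \eqref{VI}--\eqref{LNS}. If $u$ is a local minimizer of \eqref{P}, then
\begin{equation}\label{Bstat}
j'(u;u'-u)\ge0\qquad\forall u'\in U_{ad}.
\end{equation}
\end{theorem}

\begin{proof}
The expansion follows from \eqref{Bdiff}, \eqref{Lip} and the differentiability of $\cJ$. We apply it to $k=s(u'-u)$ and let $s\downarrow0$.
\end{proof}

Condition \eqref{Bstat} says that there is no feasible descent direction, so it contains all first-order information. For thick pure phases it has a dual form.

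\begin{theorem}[KKT system]\label{T:KKT}
Let $u\in U_{ad}$ be nondegenerate, and let its state have thick pure phases. Then there are $r\in L^2(\Hb)$ and $q\in X_T$ with the following properties.
\begin{enumerate}
\item It holds that $r=0$ a.e.\ on $\cA$, and
\begin{equation}\label{adj}
\int_0^T\big[(\partial_t\delta,r)_*+a(\delta,\omega;r)+(\omega,L^*q)-R(\delta,\omega;q)\big]dt=(\cJ_\varphi,\delta)_Q+(\cJ_v,\omega)_Q
\end{equation}
for all $\omega\in L^2(L^2_\sigma)$ and all $\delta\in H^1(0,T;H)\cap L^2(\Hb)$ with $\delta(0)=0$ and $\delta=0$ a.e.\ on $\cA$.
\item The functional $j$ is Fr\'echet differentiable at $u$, with gradient $\cJ_u+q$.
\end{enumerate}
In particular, $u$ satisfies \eqref{Bstat} if and only if
\begin{equation}\label{grad}
(\cJ_u+q,u'-u)_Q\ge0\qquad\forall u'\in U_{ad},
\end{equation}
and \eqref{grad} holds if $u$ is a local minimizer.
\end{theorem}

\begin{proof}
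Let $\mathcal Z$ be the closure in $L^2(\Hb)$ of the space of those $z\in\cW$ which vanish near $t=T$. For $(\delta,\omega)\in\cW\times L^2(L^2_\sigma)$ define, for such $z$ and for $y\in X_T$,
\[
e_1(z):=\langle\partial_t\delta,z\rangle+\int_0^Ta(\delta,\omega;z)\,dt,\qquad e_2(y):=\int_0^T\big[(\omega,L^*y)-R(\delta,\omega;y)\big]dt .
\]
Let $\mathcal D$ be the linear space of pairs for which $e_1$ extends to an element of $\mathcal Z^*$. For these pairs we test with $z=\chi\delta$ and argue as in step 1 of the proof of Theorem \ref{T:diff}. Lemma \ref{L:apriori} gives
\[
\|\delta\|_{Y(0,T)}+\|\omega\|_{L^2(Q)}\lesssim\|e_1\|_{\mathcal Z^*}+\|e_2\|_{X_T^*}.
\]
So $(e_1,e_2)\mapsto(\cJ_\varphi,\delta)_Q+(\cJ_v,\omega)_Q$ is a well-defined, bounded linear functional on a subspace of $\mathcal Z^*\times X_T^*$. By the Hahn--Banach theorem and reflexivity, there is $(r,q)\in\mathcal Z\times X_T$ with
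\[
e_1(r)+e_2(q)=(\cJ_\varphi,\delta)_Q+(\cJ_v,\omega)_Q\qquad\forall(\delta,\omega)\in\mathcal D .
\]
The test pairs in \eqref{adj} belong to $\mathcal D$, which proves the first assertion. For $(\delta,\omega)=S'(u)k$ we have $e_1=0$ and $e_2(q)=(k,q)_Q$. Hence $j'(u;k)=(\cJ_u+q,k)_Q$, which proves the second.
\end{proof}

\begin{remark}
Equation \eqref{adj} is a linear backward system. Its Cahn--Hilliard part is posed in the moving interfacial layer, and the adjoint state $r$ vanishes in the pure phases. In contrast to the C-stationarity system in \cite{HKW}, no regularizing sequence and no exceptional sets of measure $\varepsilon$ appear. For the tracking functional
\[
\cJ=\tfrac12\|\varphi-\varphi_d\|_{L^2(Q)}^2+\tfrac\alpha2\|u\|_U^2,\qquad\alpha>0,
\]
condition \eqref{grad} states that $u$ is the projection of $-q/\alpha$ onto $U_{ad}$.
\end{remark}

\section{Conclusion}

At nondegenerate controls, the time-continuous Cahn--Hilliard--Navier--Stokes system with the double-obstacle potential has a complete first-order sensitivity theory, for any ratio of the densities. The role played by order properties in second-order problems is taken over by the geometry of the interfacial layer, which follows from the state equation itself. If thin parts of the pure phases occur at finitely many times only, the reduced objective has a true gradient. This gives a basis for adjoint methods across topological changes.

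Three restrictions remain. Nondegeneracy is an assumption on the state, and it is open whether it can be dropped when the control acts only through the velocity. The dimension two is needed for global strong solutions, and it also enters Lemma \ref{L:persist} and Theorem \ref{T:key}. Finally, we have treated constant mobility and objectives that are distributed in time.

\appendix
\section{Proof of Proposition \ref{P:CH}}

Let $\beta\in C^\infty(\R)$ be odd and nondecreasing, zero exactly on $[-1,1]$, and affine for large arguments. We replace $\partial I_{[-1,1]}$ by $\beta_\varepsilon:=\beta/\varepsilon$, and $v$ by smooth solenoidal approximations which vanish on $\partial\Omega$. As initial value we take the solution $\varphi_a^\varepsilon$ of the Neumann problem
\[
-\Delta\varphi_a^\varepsilon+\varphi_a^\varepsilon+\beta_\varepsilon(\varphi_a^\varepsilon)=\mu_a+(1+\kappa)\varphi_a .
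\]
Since $\varphi_a$ solves the corresponding obstacle problem, $\varphi_a^\varepsilon\to\varphi_a$ in $H^1(\Omega)$ with bounded regularized energy. The initial chemical potential equals $\mu_a+(1+\kappa)(\varphi_a-\varphi_a^\varepsilon)$ and is bounded in $H^1(\Omega)$.

The regularized equation is semilinear with a globally Lipschitz nonlinearity. It has a global solution, which is smooth for $t>0$ and satisfies $\mu\in C([0,T];H^1)$. We omit the index $\varepsilon$. Testing \eqref{CH1} with $\mu$ and applying Gronwall's lemma bounds $\varphi$ in $L^\infty(H^1)$.

The mean $\overline\varphi$ stays in a compact subset of $(-1,1)$, so $|\beta_\varepsilon(\varphi)|\lesssim\beta_\varepsilon(\varphi)(\varphi-\overline\varphi)$. We test \eqref{CH2} first with $\varphi-\overline\varphi$, which controls the mean of $\mu$, and then with $\beta_\varepsilon(\varphi)^3$. This gives
\begin{equation}\label{ell}
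\|\mu\|_{H^1}+\|\beta_\varepsilon(\varphi)\|_{L^4}+\|\varphi\|_{W^{2,4}}\lesssim1+\|\nabla\mu\| .
\end{equation}
Next we test \eqref{CH1} with $\partial_t\mu$. As in \cite{AGG24}, we use
\[
(v\cdot\nabla\varphi,\beta_\varepsilon'(\varphi)\partial_t\varphi)=-(\beta_\varepsilon(\varphi)v,\nabla\partial_t\varphi).
\]
Since $\beta_\varepsilon'\ge0$, we obtain
\[
\frac12\frac d{dt}\|\nabla\mu\|^2+\|\nabla\partial_t\varphi\|^2\le\kappa(\partial_t\varphi+v\cdot\nabla\varphi,\partial_t\varphi)+\big(\beta_\varepsilon(\varphi)v-\nabla(v\cdot\nabla\varphi),\nabla\partial_t\varphi\big).
\]
The first term on the right equals $-\kappa(\nabla\mu,\nabla\partial_t\varphi)$. By \eqref{ell} and Young's inequality,
\[
\frac d{dt}\|\nabla\mu\|^2+\|\nabla\partial_t\varphi\|^2\lesssim(1+\|v\|_{H^1}^2)(1+\|\nabla\mu\|^2).
\]
Gronwall's lemma, \eqref{ell} and $\Delta\mu=\partial_t\varphi+v\cdot\nabla\varphi$ give the bounds in \eqref{reg}, uniformly in $\varepsilon$.

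Along a subsequence, the order parameters converge uniformly on $\overline Q$, and $\beta_\varepsilon(\varphi)$ converges weakly to some $\lambda$. The limit $\varphi$ satisfies $|\varphi|\le1$. Moreover, $\lambda=0$ where $|\varphi|<1$, and $\lambda\varphi\ge0$ where $|\varphi|=1$. Hence the limit solves \eqref{CH1}--\eqref{CH2}. \qed

\end{document}
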